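\documentclass{article}
\usepackage{natbib}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator*{\E}{\mathbf{E}}
\let\Pr\relax\DeclareMathOperator*{\Pr}{\mathbf{Pr}}

\begin{document}

\title{Corrected bounds for $\ell_p$ subsampling via Gaussian smoothing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Importance sampling replaces a tall $n\times d$ matrix by a few weighted rows that preserve a loss function up to a factor $1\pm\eps$. The main theorem of \citet{MO24} states that, for $p\in[1,2]$, a mixture of $\ell_p$ and $\ell_2$ sensitivities achieves this with $\tilde O(\eps^{-2}\mu d)$ rows, for both the $\ell_p$ loss and the $p$-th power of the ReLU function. Here $\mu$ measures the imbalance of the data. \emph{That theorem is false as stated for every fixed $p\in[1,2)$}, so we cannot give a proof of it. We show by an explicit example that its sampling rule needs $\Omega(d^{2-p/2})$ rows, which is tight up to logarithmic factors. We then prove its entire conclusion, with fewer logarithmic factors, after one change to the hypothesis: the $\ell_2$ scores are taken from a reweighted matrix, so that they become Lewis weights. The proof is short and self-contained. It combines a scalar Chernoff bound with the Brascamp--Lieb inequality and Jensen's inequality, and it needs no nets, chaining, symmetrization or matrix concentration. As an application, $O(\eps^{-2}\mu d\log(\mu d/\eps))$ rows suffice for logistic regression.
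\end{abstract}

\tableofcontents

\section{Introduction}

When a data set has many more points than features, one can often fit a model on a small weighted subsample. Rare points may dominate the loss, so the sampling probabilities have to reflect how much each point can matter. We study which probabilities are adequate for $\ell_p$ type losses, and how simply their adequacy can be proved.

\textbf{General setting.}
Let $A\in\R^{n\times d}$ have rows $a_1,\dots,a_n$, let $p\in[1,2]$, and write $t_+=\max\{t,0\}$. The loss is
\[
 f(x)=\sum_{i=1}^n h(a_ix),\qquad\text{where } h(t)=|t|^p \text{ or } h(t)=t_+^p .
\]
Each index $i$ joins a sample $S$ independently with probability $p_i$ and receives the weight $w_i=1/p_i$. We ask that $\tilde f(x)=\sum_{i\in S}w_ih(a_ix)$ satisfy
\begin{equation}\label{eq:goal}
 \forall x\in\R^d\colon\quad |\tilde f(x)-f(x)|\le\eps f(x)
\end{equation}
with probability at least $1-\delta$. For $h(t)=|t|^p$ such a sample is called an $\ell_p$ subspace embedding.

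\textbf{Importance scores.}
Two families of scores will be relevant, together with a parameter for one-sided losses that goes back to \citet{MSSW18}.

\begin{definition}[Sensitivities, Lewis weights, $\mu$-complexity]\label{def:scores}
The $\ell_p$ sensitivities and the $\mu$-complexity of $A$ are
\[
 l_i^{(p)}=\sup_{Ax\ne0}\frac{|a_ix|^p}{\|Ax\|_p^p},
 \qquad
 \mu(A)=\sup_{Ax\ne0}\frac{\|Ax\|_p^p}{\|(Ax)_+\|_p^p}.
\]
The $\ell_p$ Lewis weights are the numbers $\lambda_i$, positive on nonzero rows and zero otherwise, that equal the $\ell_2$ sensitivities of the matrix with rows $\lambda_i^{1/2-1/p}a_i$.
\end{definition}

Unless stated otherwise, $\mu=1$ for $h(t)=|t|^p$, and $\mu=\mu(A)<\infty$ for $h(t)=t_+^p$.

\textbf{Augmentation by $\ell_2$ sensitivities.}
The main theorem of \citet{MO24} (Theorems 1.5 and G.1 in the arXiv version) asserts that \eqref{eq:goal} holds whenever
\begin{equation}\label{eq:rule}
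 p_i\ge\min\Bigl\{1,\ \alpha\Bigl(\mu l_i^{(p)}+l_i^{(2)}+\frac1n\Bigr)\Bigr\},
\end{equation}
for an oversampling factor that, for fixed $p$, is
\begin{equation}\label{eq:claimed}
 \alpha=O\Bigl(\eps^{-2}\bigl(\log\bigl(d\mu\log(1/\delta)/\eps\bigr)\log^2d+\log(1/\delta)\bigr)\Bigr).
\end{equation}
Equality in \eqref{eq:rule} gives a sample of $O(\alpha\mu d)$ rows. Their argument is a long chaining analysis, which raises the following question.

\begin{question}\label{q:main}
\textit{Is there a short proof that $O(\alpha\mu d)$ independently sampled rows, with $\alpha$ as in \eqref{eq:claimed}, achieve \eqref{eq:goal} for both losses? Can the probabilities be those in \eqref{eq:rule}?}
\end{question}

\subsection{Our contribution}

The answer to the second part of Question~\ref{q:main} is no.

\begin{theorem}[Informal restatement of Theorem~\ref{thm:lower}]\label{thm:lower-inf}
For every $p\in[1,2)$ and every $d$ there is a matrix with $\mu(A)=2$ such that, for both losses, sampling with equality in \eqref{eq:rule} violates \eqref{eq:goal} for all $\eps<1/2$ with probability at least $1/2$, unless $\alpha\ge d^{1-p/2}/16$. For such $\alpha$ the expected sample size is $\Omega(d^{2-p/2})$.
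\end{theorem}

For fixed $p<2$ and $\eps=\delta=1/4$, the value in \eqref{eq:claimed} is $O(\log^3d)$. Hence the theorem of \citet{MO24} is false. The same example refutes their theorem on logistic regression.

The answer to the first part is yes, and this is our main result. Throughout, we put
\[
 \gamma=\min\Bigl\{\frac1{2-p},\ \ln(2d)\Bigr\}.
\]

\begin{theorem}[Informal restatement of Theorem~\ref{thm:main}]\label{thm:main-inf}
Let $p\in[1,2]$ and $\eps,\delta\in(0,1)$, and let $h(t)=|t|^p$ or $h(t)=t_+^p$. There is
\[
 \alpha=O\Bigl(\eps^{-2}\bigl(\gamma\ln(2d\mu/\eps)+\ln(2/\delta)\bigr)\Bigr)
\]
such that any probabilities $p_i\ge\min\{1,\alpha\mu\lambda_i\}$ give \eqref{eq:goal} with probability at least $1-\delta$. If the $p_i$ equal this lower bound, then also $|S|\le3\alpha\mu d$ on the same event.
\end{theorem}

This keeps every feature of the claimed conclusion. It covers both losses and all $p\in[1,2]$, is linear in $\mu$ and additive in $\log(1/\delta)$, and does not depend on $n$. The factor $\log^2d$ in \eqref{eq:claimed} improves to $\gamma$.

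The theorem also determines what is true for the original rule. Rule \eqref{eq:rule} succeeds once our $\alpha$ is multiplied by $d^{1-p/2}$ (Corollary~\ref{cor:sens}), and by Theorem~\ref{thm:lower-inf} this power of $d$ is necessary. In the range $2-p\le1/\ln d$ the extra factor is at most $\sqrt e$, and there we recover the theorem of \citet{MO24} as stated.

Finally, the claimed sample size for logistic regression can be attained as well.

\begin{theorem}[Informal restatement of Theorem~\ref{thm:logistic}]
Let $h(t)=\ln(1+e^t)$, and let $\mu=\mu(A)$ for $p=1$. Sampling by the $\ell_1$ Lewis weights of $A$ with an all-ones column appended achieves \eqref{eq:goal} with $O(\eps^{-2}\mu d\ln(2d\mu/(\eps\delta)))$ rows, with probability at least $1-\delta$.
\end{theorem}

\subsection{Comparison to related work}

For $h(t)=|t|^p$ it is well known that $\tilde O(\eps^{-2}d)$ rows sampled by Lewis weights suffice \citep{Lewis78,BLM89,Tal90,Tal95,CP15}. The classical proofs for $1<p<2$ combine symmetrization, covering numbers and chaining. \citet{WY23} adapted this route to sensitivities, and \citet{MO24} follow them. \citet{JLLS24} replace the duality of covering numbers by an iterated covering argument, while keeping the dual Sudakov inequality and Dudley's bound. For $p=1$ the contraction principle gives a shorter route, but for the ReLU and logistic losses it has led to a factor $\mu^2$ \citep{MMR21}.

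The closest work is that of \citet{DK26a}, who prove without chaining that $O(\eps^{-2}d\log d)$ independent samples suffice for $h(t)=|t|^p$. For that loss their bound is sharper than ours, since it has neither $\gamma$ nor $\log(1/\eps)$. They lift the problem to spaces of homogeneous polynomials, apply the Lieb--Tropp inequality together with a new trace estimate, and finish by symmetrization and a matrix Chernoff bound. Their lifting represents functions of $(a_ix)^2$, which excludes one-sided losses. Our proof stays in $\R^d$, uses only scalar concentration, and treats the one-sided loss directly. Embeddings with $O_p(\eps^{-2}d)$ rows are now known to exist \citep{RR26,DK26b}, but they do not come from independent sampling.

Our ingredients have the following sources. From \citet{DK26a,DK26b} we take the idea of writing $|t|^p$ as a mixture over scales of bounded profiles. Decompositions into level sets also appear in \citet{HR16}. Integrating an exponential moment and then testing it against a shifted Gaussian is the PAC-Bayesian method, as used by \citet{AC11} and \citet{Oli16}. Our one-dimensional prior has the spike-and-slab form of \citet{MB88}. The geometric form of the inequality of \citet{BL76} is due to \citet{Ball89}. We reproduce the proof of \citet{Barthe98}, and our use of the inequality amounts to its entropy formulation \citep{CC09}. The comparison between Lewis weights and sensitivities is due to \citet{CD21}. What we add to these is the use of the Brascamp--Lieb integrand as the prior, applied to a threshold function whose smoothing bias cancels by homogeneity.

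Our counterexample modifies the two-part lower bound that \citet{MO24} give against pure $\ell_p$ sampling, whose part of low total sensitivity comes from \citet{WY23}. We let the two parts share their columns.

\section{New subsampling bounds}

We first explain why \eqref{eq:rule} fails. A large matrix of sign vectors has total $\ell_p$ sensitivity only $O(d^{p/2})$, although $d$ of its rows are needed to see every direction. The $\ell_2$ sensitivities are meant to supply the missing rows. But for $p<2$ we can append a few long rows that absorb almost all of the $\ell_2$ sensitivity while contributing almost nothing to $\|Ax\|_p^p$. The additional samples are then spent on the wrong rows.

This corresponds to a specific step in \citet{MO24}. Their Gaussian process is controlled by the norm $\max_iw_i^{1/p}|y_i|$. The proof of their Lemma F.12 passes to the matrix with rows $w_i^{1/2}a_i$, and thereby replaces this norm by $\max_iw_i^{1/2}|y_i|$. On row $i$ the two differ by the factor $w_i^{1/p-1/2}$, which is unbounded for $p<2$. Lewis weights build exactly this correction into the $\ell_2$ scores.

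\subsection{Outline of the analysis}

Complete proofs are in the appendix. It suffices to treat $h(t)=t_+^p$, because $|t|^p=t_+^p+(-t)_+^p$. After a linear change of variables $x\mapsto z$, we have $f(x)=\sum_i\lambda_i\ip{u_i}{z}_+^p$ for unit vectors $u_i$ with $\sum_i\lambda_iu_iu_i^\top=I_d$.

\subsubsection{Bounding the error at one scale}

For a fixed point $v\in\R^d$, Chernoff's bound controls the sampled weight of the rows with $\ip{u_i}{v}>L$, where $L$ is a threshold of order $\sqrt{\log(d\mu/\eps)}$. In place of a union bound over $v$, we integrate the exponential moment against
\[
 P(v)=\prod_iq(\ip{u_i}{v})^{\lambda_i},
\]
where $q$ is the Gaussian density plus a small heavy tail. By the Brascamp--Lieb inequality, $P$ has mass at most $e$. Jensen's inequality then gives a bound, simultaneously for all $z$, on the average error at $v=z+g$ with $g$ standard Gaussian. Since $P$ is a product, the cost of this step is a sum of one-dimensional terms.

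\subsubsection{Averaging over scales}

The loss is an average of threshold functions: $y_+^p=\int_0^\infty\mathbf 1\{y>r\}\,pr^{p-1}\,dr$. At scale $r$, the Gaussian noise moves the threshold from $r$ to $r(1-G/L)$, where $G\sim N(0,1)$. Up to a negligible tail, this only multiplies the integral by a constant that is the same for every row. The constant cancels from a relative error bound, so the noise never has to be removed. This is why no chaining is needed.

\subsubsection{Outline of the main proof}

We normalize $\|Ax\|_p=1$, apply the one-scale bound to $Lz/r$, and integrate over $r$. The resulting error is $O(\eps f(x)+\eps/\mu)$. The linear dependence on $\mu$ arises because the variance term in Chernoff's bound counts only rows above the threshold. It is therefore charged to $f(x)$ and not to $\|Ax\|_p^p$.

\section{Application to logistic regression}

Theorem~\ref{thm:main} bounds the ReLU error by a multiple of $\|(Ax)_+\|_p^p+\|Ax\|_p^p/\mu$ for an arbitrary matrix and an arbitrary $\mu\ge1$. We may therefore append an all-ones column without tracking its effect on the $\mu$-complexity. This handles all shifted losses $(t+s)_+$ at once. The logistic loss is an average of these, so its guarantee follows by averaging over $s$. Appendix~\ref{app:logistic} gives the details.

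\section{Conclusion and open directions}

Adding $\ell_2$ sensitivities does not improve the worst-case size $\tilde\Theta(d^{2-p/2})$ of $\ell_p$ sensitivity sampling at constant accuracy. The near-linear sample sizes announced by \citet{MO24} are nevertheless attainable with Lewis weights, by a short argument at a single scale. We leave open whether the factor $\gamma$ can be removed for the one-sided loss, as it can for the symmetric loss \citep{DK26a}.

\begin{thebibliography}{99}\small

\bibitem[Audibert and Catoni(2011)]{AC11}
J.-Y. Audibert and O. Catoni. Robust linear least squares regression. \emph{Ann. Statist.} 39, 2011.

\bibitem[Ball(1989)]{Ball89}
K. Ball. Volumes of sections of cubes and related problems. In \emph{Geometric Aspects of Functional Analysis}, Lecture Notes in Math. 1376, 1989.

\bibitem[Barthe(1998)]{Barthe98}
F. Barthe. On a reverse form of the Brascamp--Lieb inequality. \emph{Invent. Math.} 134, 1998.

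\bibitem[Bourgain et~al.(1989)]{BLM89}
J. Bourgain, J. Lindenstrauss and V. Milman. Approximation of zonoids by zonotopes. \emph{Acta Math.} 162, 1989.

\bibitem[Brascamp and Lieb(1976)]{BL76}
H. J. Brascamp and E. H. Lieb. Best constants in Young's inequality, its converse, and its generalization to more than three functions. \emph{Adv. Math.} 20, 1976.

\bibitem[Carlen and Cordero-Erausquin(2009)]{CC09}
E. A. Carlen and D. Cordero-Erausquin. Subadditivity of the entropy and its relation to Brascamp--Lieb type inequalities. \emph{Geom. Funct. Anal.} 19, 2009.

\bibitem[Chen and Derezi\'nski(2021)]{CD21}
X. Chen and M. Derezi\'nski. Query complexity of least absolute deviation regression via robust uniform convergence. In \emph{COLT}, 2021.

\bibitem[Cohen and Peng(2015)]{CP15}
M. B. Cohen and R. Peng. $\ell_p$ row sampling by Lewis weights. In \emph{STOC}, 2015.

\bibitem[Dai and Kosov(2026a)]{DK26a}
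F. Dai and E. Kosov. Empirical approximation of $L_p$ norms for $p\in(0,2)$. arXiv:2611.05930, 2026.

\bibitem[Dai and Kosov(2026b)]{DK26b}
F. Dai and E. Kosov. Weighted empirical approximation of $L_p$ norms for $p\in(1,2)$. arXiv:2612.02223, 2026.

\bibitem[Haviv and Regev(2016)]{HR16}
I. Haviv and O. Regev. The restricted isometry property of subsampled Fourier matrices. In \emph{SODA}, 2016.

\bibitem[Jambulapati et~al.(2024)]{JLLS24}
A. Jambulapati, J. R. Lee, Y. P. Liu and A. Sidford. Sparsifying generalized linear models. In \emph{STOC}, 2024. arXiv:2311.18145.

\bibitem[Lewis(1978)]{Lewis78}
D. R. Lewis. Finite dimensional subspaces of $L_p$. \emph{Studia Math.} 63, 1978.

\bibitem[Mai et~al.(2021)]{MMR21}
T. Mai, C. Musco and A. B. Rao. Coresets for classification -- simplified and strengthened. In \emph{NeurIPS}, 2021.

\bibitem[Mitchell and Beauchamp(1988)]{MB88}
T. J. Mitchell and J. J. Beauchamp. Bayesian variable selection in linear regression. \emph{J. Amer. Statist. Assoc.} 83, 1988.

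\bibitem[Munteanu and Omlor(2024)]{MO24}
A. Munteanu and S. Omlor. Optimal bounds for $\ell_p$ sensitivity sampling via $\ell_2$ augmentation. In \emph{ICML}, 2024. arXiv:2406.00328.

\bibitem[Munteanu et~al.(2021)]{MOW21}
A. Munteanu, S. Omlor and D. P. Woodruff. Oblivious sketching for logistic regression. In \emph{ICML}, 2021.

\bibitem[Munteanu et~al.(2018)]{MSSW18}
A. Munteanu, C. Schwiegelshohn, C. Sohler and D. P. Woodruff. On coresets for logistic regression. In \emph{NeurIPS}, 2018.

\bibitem[Oliveira(2016)]{Oli16}
R. I. Oliveira. The lower tail of random quadratic forms with applications to ordinary least squares. \emph{Probab. Theory Related Fields} 166, 2016.

\bibitem[Reis and Rothvoss(2026)]{RR26}
V. Reis and T. Rothvoss. Linear-size $\ell_1$ sparsifiers. arXiv:2606.28147, 2026.

\bibitem[Talagrand(1990)]{Tal90}
M. Talagrand. Embedding subspaces of $L_1$ into $\ell_1^N$. \emph{Proc. Amer. Math. Soc.} 108, 1990.

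\bibitem[Talagrand(1995)]{Tal95}
M. Talagrand. Embedding subspaces of $L_p$ in $\ell_p^N$. In \emph{Geometric Aspects of Functional Analysis (Israel, 1992--1994)}, 1995.

\bibitem[Woodruff and Yasuda(2023)]{WY23}
D. P. Woodruff and T. Yasuda. Sharper bounds for $\ell_p$ sensitivity sampling. In \emph{ICML}, 2023.

\end{thebibliography}

\appendix

\section{Setting}

For the upper bounds we assume that $A$ has rank $d$ and no zero rows. This loses nothing: zero rows contribute nothing to $|a_ix|^p$ or $(a_ix)_+^p$, all scores depend only on the column space, and our bounds increase with $d$. We put
\[
 \eta_i=w_i\mathbf 1\{i\in S\}-1,
 \qquad\text{so that}\qquad
 \tilde f(x)-f(x)=\sum_i\eta_ih(a_ix).
\]
The $\eta_i$ are independent and centered, with $\eta_i\ge-1$, $|\eta_i|\le1/p_i$ and $\E\eta_i^2\le1/p_i$. If $p_i=1$, then $\eta_i=0$. We write $\varphi$ and $\varphi_d$ for the standard Gaussian densities on $\R$ and $\R^d$, and $G$ for a standard Gaussian random variable.

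\section{Lower bound against \texorpdfstring{$\ell_2$}{L2} augmentation}

\begin{theorem}\label{thm:lower}
Let $p\in[1,2)$ and $d\ge1$. There is a matrix $A$ with $d$ columns and $\mu(A)=2$ such that the following holds for both losses and every $\alpha\ge1$. If equality holds in \eqref{eq:rule}, then with probability at least $1-8\alpha d^{p/2-1}$ some $x$ satisfies $f(x)>0$ and $\tilde f(x)\le f(x)/2$. Moreover, $\E|S|\ge\min\{2d^2,\,2\alpha d/3\}$.
\end{theorem}

\begin{proof}
Choose a multiple $N$ of $2^d$ with $N^{1-p/2}\ge72d^3$. The matrix has $N$ \emph{flat} rows, namely each vector of $\{-1,1\}^d$ repeated $N/2^d$ times. It also has $2d^2$ \emph{spike} rows, namely each of $\pm\sqrt Ne_1,\dots,\pm\sqrt Ne_d$ repeated $d$ times. Negation permutes the rows, so $\mu(A)=2$.

Since $A^\top A=(2d+1)NI_d$, the $\ell_2$ sensitivities satisfy
\[
 l_i^{(2)}=\frac{d}{(2d+1)N}\le\frac1{2N}\quad\text{on flat rows},
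 \qquad
 l_i^{(2)}=\frac1{2d+1}\ge\frac1{3d}\quad\text{on spike rows}.
\]
Thus spike rows have $p_i\ge\min\{1,\alpha/(3d)\}$. This gives the bound on $\E|S|$ and shows that their weights are at most $3d$.

Let $\|x\|_2=1$, and let $X=a_ix$ for a uniformly random flat row. Then $\E X^2=1$ and $\E X^4\le3$. H\"older's inequality $\E X^2\le(\E|X|)^{2/3}(\E X^4)^{1/3}$ gives $\E|X|\ge3^{-1/2}$, and hence $\E|X|^p\ge1/3$. Therefore $\|Ax\|_p^p\ge N/3$, and $f(x)\ge N/6$ for both losses. It also follows that flat rows have $l_i^{(p)}\le3d^{p/2}/N$. As $\mu\le2$, the expected number of sampled flat rows is at most
\[
 \alpha\bigl(6d^{p/2}+\tfrac12+1\bigr)\le8\alpha d^{p/2}.
\]
By Markov's inequality, fewer than $d$ flat rows are sampled with probability at least $1-8\alpha d^{p/2-1}$. In that case, choose a unit vector $x$ orthogonal to all sampled flat rows. Only spike rows contribute to $\tilde f(x)$, and $\|x\|_p^p\le d$, so
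\[
 \tilde f(x)\le3d\cdot2d\,N^{p/2}\|x\|_p^p\le6d^3N^{p/2}\le\frac N{12}\le\frac{f(x)}2.\qedhere
\]
\end{proof}

The logistic regression theorem of \citet[Theorem 1.6]{MO24} uses \eqref{eq:rule} with $p=1$, with $\mu d/n$ in place of $1/n$, and with $\alpha$ polylogarithmic in $d$. To refute it, append zero rows until $n\ge dN$. The expected number of sampled flat rows is then at most $9\alpha\sqrt d$. Now replace the vector $x$ above by $sx$ and let $s\to\infty$. Since $s^{-1}\ln(1+e^{st})\to t_+$, the ratio of the sampled logistic loss to the full one tends to a limit of at most $1/2$.

\section{Preliminaries}

The three facts in this section are known. We include their proofs to make the paper self-contained.

\subsection{Lewis weights}

\begin{lemma}[\citealp{Lewis78,CP15,CD21}]\label{lem:lewis}
The Lewis weights exist and are unique. There are unit vectors $u_i\in\R^d$ and a linear bijection $x\mapsto z$ of $\R^d$ such that
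\begin{equation}\label{eq:frame}
 a_ix=\lambda_i^{1/p}\ip{u_i}{z},\qquad
 \sum_i\lambda_iu_iu_i^\top=I_d,\qquad
 \sum_i\lambda_i=d .
\end{equation}
Moreover, $\|z\|_2\le\|Ax\|_p$ and $l_i^{(p)}\le\lambda_i\le d^{1-p/2}l_i^{(p)}$.
\end{lemma}

\begin{proof}
For a positive vector $\lambda$, let $M=\sum_j\lambda_j^{1-2/p}a_j^\top a_j$. The Lewis weights are the fixed points of the map $\lambda\mapsto((a_iM^{-1}a_i^\top)^{p/2})_i$. Changing each $\lambda_j$ by a factor in $[e^{-s},e^s]$ changes the quadratic form $M$ by a factor of at most $e^{(2/p-1)s}$, and each coordinate of the image by a factor of at most $e^{(1-p/2)s}$. So the map is a contraction in the complete metric $\max_i|\ln(\lambda_i/\lambda_i')|$, and it has a unique fixed point.

Put $u_i=\lambda_i^{-1/p}M^{-1/2}a_i^\top$ and $z=M^{1/2}x$. The $u_i$ are unit vectors and the first two identities in \eqref{eq:frame} hold. The third follows by taking traces. Next,
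\[
 \|z\|_2^2=\sum_i\lambda_i\ip{u_i}{z}^2
 \le\|z\|_2^{2-p}\sum_i\lambda_i|\ip{u_i}{z}|^p=\|z\|_2^{2-p}\|Ax\|_p^p .
\]
This gives $\|z\|_2\le\|Ax\|_p$, and hence $l_i^{(p)}\le\lambda_i$. Finally, for $z=u_i$ we have $|a_ix|^p=\lambda_i$, while $\|Ax\|_p^p=\sum_j\lambda_j|\ip{u_j}{u_i}|^p\le d^{1-p/2}$ by H\"older's inequality.
\end{proof}

\subsection{The Brascamp--Lieb inequality}

\begin{lemma}[\citealp{Ball89}]\label{lem:bl}
Let $\lambda_i$ and $u_i$ be as in \eqref{eq:frame}. Every continuous integrable $q\colon\R\to(0,\infty)$ satisfies
\[
 \int_{\R^d}\prod_iq(\ip{u_i}{v})^{\lambda_i}\,dv\le\Bigl(\int_\R q\Bigr)^d .
\]
\end{lemma}

\begin{proof}[Proof, following \citet{Barthe98}]
By scaling, assume $\int q=1$. Define $T$ by $\int_{-\infty}^{T(t)}\varphi=\int_{-\infty}^tq$, so that $q=(\varphi\circ T)\,T'$ and $T'>0$. With $t_i=\ip{u_i}{v}$, let $\Theta(v)=\sum_i\lambda_iT(t_i)u_i$. Its Jacobian $H=\sum_i\lambda_iT'(t_i)u_iu_i^\top$ is positive definite, so $\Theta$ is injective. Let $b_1,\dots,b_d$ be an orthonormal eigenbasis of $H$. Since $\sum_i\lambda_i\ip{u_i}{b_k}^2=1$, concavity of the logarithm gives
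\[
 \ln\det H=\sum_k\ln\sum_i\lambda_i\ip{u_i}{b_k}^2T'(t_i)\ge\sum_i\lambda_i\ln T'(t_i).
\]
By Cauchy--Schwarz and \eqref{eq:frame},
\[
 \|\Theta\|_2^2=\sum_i\lambda_iT(t_i)\ip{u_i}{\Theta}\le\Bigl(\sum_i\lambda_iT(t_i)^2\Bigr)^{1/2}\|\Theta\|_2 .
\]
Together these give $\prod_iq(t_i)^{\lambda_i}\le\varphi_d(\Theta(v))\det H$. The right side has integral at most $1$, by a change of variables.
\end{proof}

\subsection{Chernoff's bound}

\begin{lemma}\label{lem:chernoff}
Let $\beta>0$ and $p_i\ge\min\{1,\beta\lambda_i\}$. For every $J\subseteq[n]$ and $|\theta|\le1$,
\[
 \E\exp\Bigl(\beta\sum_{i\in J}\lambda_i(\theta\eta_i-\theta^2)\Bigr)\le1 .
\]
\end{lemma}

\begin{proof}
If $p_i<1$, then $|\theta\beta\lambda_i\eta_i|\le1$. Using $e^s\le1+s+s^2$ for $|s|\le1$, we get
$\E e^{\theta\beta\lambda_i\eta_i}\le1+\theta^2\beta^2\lambda_i^2/p_i\le e^{\theta^2\beta\lambda_i}$.
If $p_i=1$, the final bound is trivial. Now multiply over $i\in J$.
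\end{proof}

\section{Bounding the error at one scale}

From now on we fix $\eps,\delta\in(0,1)$ and $\mu\ge1$, and define
\[
 L=\sqrt{8\ln(8d\mu/\eps)},\qquad
 \psi(t)=\Pr(t+G>L),\qquad
 D(t)=\min\Bigl\{\frac{t^2}2,\ \ln\bigl(2d(2+t^2)\bigr)\Bigr\}.
\]

\begin{lemma}\label{lem:onescale}
Let $p_i\ge\min\{1,\beta\lambda_i\}$. With probability at least $1-2\delta/3$, every $z\in\R^d$ satisfies, with $y_i=\ip{u_i}{z}$,
\[
 \Bigl|\sum_i\lambda_i\eta_i\psi(y_i)\Bigr|
 \le\eps\sum_i\lambda_i\psi(y_i)+\frac1{\eps\beta}\Bigl(\sum_i\lambda_iD(y_i)+\ln\frac{3e}\delta\Bigr).
\]
\end{lemma}

\begin{proof}
Fix $\theta\in\{\eps,-\eps\}$, and put
\[
 q(t)=\varphi(t)+\frac1{4d(1+t^2)},\qquad
 P(v)=\prod_iq(\ip{u_i}{v})^{\lambda_i},\qquad
 W(v)=\beta\sum_{i\colon\ip{u_i}{v}>L}\lambda_i(\theta\eta_i-\theta^2).
\]
Lemma~\ref{lem:bl} gives $\int P\le(1+\frac\pi{4d})^d\le e$, and Lemma~\ref{lem:chernoff} gives $\E e^{W(v)}\le1$ for each $v$. By Tonelli's theorem and Markov's inequality, $\int e^WP\le3e/\delta$ with probability at least $1-\delta/3$.

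Fix a sample with this property and an arbitrary $z$. For $g\sim N(0,I_d)$, Jensen's inequality gives
\[
 \ln\frac{3e}\delta
 \ge\ln\E_g\Bigl[e^{W(z+g)}\frac{P(z+g)}{\varphi_d(g)}\Bigr]
 \ge\E_gW(z+g)-\E_g\ln\frac{\varphi_d(g)}{P(z+g)} .
\]
Each $\ip{u_i}{g}$ is a standard Gaussian, and $\E\ln\varphi_d(g)=d\,\E\ln\varphi(G)=\sum_i\lambda_i\E\ln\varphi(G)$. Hence
\[
 \E_gW(z+g)=\beta\sum_i\lambda_i(\theta\eta_i-\eps^2)\psi(y_i),
 \qquad
 \E_g\ln\frac{\varphi_d(g)}{P(z+g)}=\sum_i\lambda_i\E\ln\frac{\varphi(G)}{q(y_i+G)} .
\]
The last expectation is at most $D(y_i)$. Indeed, $q\ge\varphi$ bounds it by $y_i^2/2$. The second summand of $q$, together with $\varphi\le1/2$, bounds it by
\[
 \E\ln\bigl(2d(1+(y_i+G)^2)\bigr)\le\ln\bigl(2d(2+y_i^2)\bigr).
\]
Rearrange, divide by $\eps\beta$, and take a union bound over the two values of $\theta$.
\end{proof}

\section{Averaging over scales}

We will apply Lemma~\ref{lem:onescale} to $Lz/r$ and integrate over $r\in(0,2]$ against $pr^{p-1}\,dr$, a measure of total mass $2^p\le4$. The next two lemmas evaluate the effect on $\psi$ and on $D$.

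\begin{lemma}\label{lem:loss}
There is a number $c\ge1/3$ such that, for all $|y|\le1$,
\[
 \Psi(y):=\int_0^2\psi(Ly/r)\,pr^{p-1}\,dr
 \qquad\text{satisfies}\qquad
 0\le\Psi(y)-c\,y_+^p\le\frac\eps{d\mu}.
\]
\end{lemma}

\begin{proof}
We have $\Psi(y)=\E\int_0^2\mathbf 1\{y>r(1-G/L)\}\,pr^{p-1}\,dr$. If $|G|\le L/2$, the inner integral equals $y_+^p(1-G/L)^{-p}$, because $y/(1-G/L)\le2$. Otherwise it lies in $[0,4]$, and this case has probability at most $2e^{-L^2/8}=\eps/(4d\mu)\le1/4$. So we may take
\[
 c=\E\bigl[(1-G/L)^{-p}\,\mathbf 1\{|G|\le L/2\}\bigr]\ge\tfrac49\cdot\tfrac34=\tfrac13 .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:cost}
If $|y_i|\le1$ for all $i$ and $\sum_i\lambda_i|y_i|^p=1$, then
\[
 \sum_i\lambda_i\int_0^2D(Ly_i/r)\,pr^{p-1}\,dr\le(1+\gamma)L^2 .
\]
\end{lemma}

\begin{proof}
Since $D(0)=0$, we only need to consider $y=y_i\ne0$. For $r\le|y|$ we use
$D(Ly/r)\le\ln(2d(2+L^2))+2\ln(|y|/r)$.
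As $L^2\ge8\ln(8d)>16$, this range contributes at most
\[
 |y|^p\bigl(\ln(2d(2+L^2))+2/p\bigr)\le L^2|y|^p .
\]
For $r\ge|y|$ we use $D(Ly/r)\le L^2y^2/(2r^2)$. This range contributes at most
\[
 L^2|y|^p\int_{|y|}^2\Bigl(\frac{|y|}r\Bigr)^{2-p}\frac{dr}r
 \le L^2|y|^p\min\Bigl\{\frac1{2-p},\ \ln\frac2{|y|}\Bigr\}.
\]
Multiply by $\lambda_i$ and sum over $i$. It remains to note that Jensen's inequality, for the probability weights $\lambda_i|y_i|^p$, gives
\[
 \sum_{i\colon y_i\ne0}\lambda_i|y_i|^p\ln\frac2{|y_i|}\le\ln2+\frac1p\ln\sum_i\lambda_i\le\ln(2d).\qedhere
\]
\end{proof}

\section{Proof of the main theorem}

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ with the following property. Let $A\in\R^{n\times d}$, $p\in[1,2]$ and $\eps,\delta\in(0,1)$, and let $\mu\ge1$ be arbitrary. Suppose that
\[
 \alpha\ge C\eps^{-2}\bigl(\gamma\ln(2d\mu/\eps)+\ln(2/\delta)\bigr)
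 \qquad\text{and}\qquad
 p_i\ge\min\{1,\alpha\mu\lambda_i\}\quad\text{for all }i .
\]
Then, with probability at least $1-\delta$, all of the following hold.
\begin{enumerate}
\item[1)] For all $x\in\R^d$,
\[
 \Bigl|\sum_{i\in S}w_i(a_ix)_+^p-\sum_{i=1}^n(a_ix)_+^p\Bigr|
 \le\frac\eps5\Bigl(\|(Ax)_+\|_p^p+\frac{\|Ax\|_p^p}\mu\Bigr).
\]
\item[2)] The guarantee \eqref{eq:goal} holds for $h(t)=|t|^p$. If $\mu\ge\mu(A)$, it also holds for $h(t)=t_+^p$.
\item[3)] If $p_i=\min\{1,\alpha\mu\lambda_i\}$ for all $i$, then $|S|\le3\alpha\mu d$.
\end{enumerate}
\end{theorem}

\begin{proof}
We prove 1) with $18\eps$ in place of $\eps/5$. Replacing $\eps$ by $\eps/90$ then only changes $C$. Put $\beta=\alpha\mu$. Since $\gamma\ge\ln2$, a large enough $C$ ensures that
\begin{equation}\label{eq:alpha}
 \eps^2\alpha\ge(1+\gamma)L^2+4\ln(3e/\delta).
\end{equation}
Lemma~\ref{lem:chernoff} with $J=[n]$ and $\theta=1$, together with Markov's inequality, shows that
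\begin{equation}\label{eq:mass}
 \sum_i\lambda_i\eta_i\le2d
\end{equation}
except with probability $e^{-\beta d}\le\delta/3$. Assume from now on that \eqref{eq:mass} and the event of Lemma~\ref{lem:onescale} both hold. This has probability at least $1-\delta$.

By homogeneity we may assume $\|Ax\|_p=1$. Let $z$ correspond to $x$ as in Lemma~\ref{lem:lewis}, and put $y_i=\ip{u_i}{z}$. Then $|y_i|\le1$, $\sum_i\lambda_i|y_i|^p=1$, and $(a_ix)_+^p=\lambda_i(y_i)_+^p$. Apply Lemma~\ref{lem:onescale} to $Lz/r$ and integrate over $r\in(0,2]$ against $pr^{p-1}\,dr$. By Lemma~\ref{lem:cost} and \eqref{eq:alpha},
\[
 \Bigl|\sum_i\lambda_i\eta_i\Psi(y_i)\Bigr|
 \le\eps\sum_i\lambda_i\Psi(y_i)+\frac{(1+\gamma)L^2+4\ln(3e/\delta)}{\eps\alpha\mu}
 \le\eps\sum_i\lambda_i\Psi(y_i)+\frac\eps\mu .
\]
Now use Lemma~\ref{lem:loss} to replace $\Psi(y_i)$ by $c\,(y_i)_+^p$. Since $|\eta_i|\le\eta_i+2$, inequality \eqref{eq:mass} gives $\sum_i\lambda_i|\eta_i|\le4d$. The replacement therefore costs at most $4\eps/\mu$ on the left and at most $\eps^2/\mu$ on the right. Hence
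\[
 c\,\Bigl|\sum_i\eta_i(a_ix)_+^p\Bigr|\le c\,\eps\,\|(Ax)_+\|_p^p+\frac{6\eps}\mu .
\]
Dividing by $c\ge1/3$ proves 1).

For 2), adding the bounds in 1) for $x$ and $-x$ shows that the error for $h(t)=|t|^p$ is at most $\frac35\eps\|Ax\|_p^p$. If $\mu\ge\mu(A)$, then $\|Ax\|_p^p/\mu\le\|(Ax)_+\|_p^p$, so the error for $h(t)=t_+^p$ is at most $\frac25\eps f(x)$.

For 3), we have $1\le\beta\lambda_iw_i$ for every $i\in S$. So \eqref{eq:mass} gives $|S|\le\beta\sum_i\lambda_i(1+\eta_i)\le3\beta d$.
\end{proof}

\begin{corollary}\label{cor:sens}
Let $\alpha$ be as in Theorem~\ref{thm:main}. If \eqref{eq:rule} holds with $d^{1-p/2}\alpha$ in place of $\alpha$, then \eqref{eq:goal} holds with probability at least $1-\delta$, for either loss. With equality, the expected sample size is at most $3\alpha\mu d^{2-p/2}$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:lewis}, we have $d^{1-p/2}l_i^{(p)}\ge\lambda_i$, so Theorem~\ref{thm:main} applies. The same lemma shows that the $\ell_p$ sensitivities and the $\ell_2$ sensitivities each sum to at most $d$.
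\end{proof}

\section{Application to logistic regression}\label{app:logistic}

\begin{theorem}\label{thm:logistic}
Let $h(t)=\ln(1+e^t)$ and $\eps,\delta\in(0,1)$, and let $\mu=\mu(A)<\infty$ for $p=1$. Let $\lambda_i'$ be the $\ell_1$ Lewis weights of $A'=[A,\mathbf 1]$. Suppose that $\alpha\ge C'\eps^{-2}\ln(2d\mu/(\eps\delta))$ for a sufficiently large absolute constant $C'$, and that $p_i=\min\{1,\alpha\mu\lambda_i'\}$. Then, with probability at least $1-\delta$, the guarantee \eqref{eq:goal} holds and $|S|\le3\alpha\mu(d+1)$.
\end{theorem}

\begin{proof}
Let $V$ have the logistic distribution, $\Pr(V\le t)=1/(1+e^{-t})$. We use the standard identity $h(t)=\E(t+V)_+$, which holds because both sides have the same derivative and vanish at $-\infty$. In particular, $\E|V|=2\ln2$.

Apply Theorem~\ref{thm:main} to $A'$ with $p=1$ and the parameter $\mu$. Part 3) gives the sample size. Part 1) at the vector $(x,V)$, averaged over $V$, gives
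\[
 |\tilde f(x)-f(x)|\le\frac\eps5\Bigl(f(x)+\frac{\|Ax\|_1+2n\ln2}\mu\Bigr).
\]
Since $h(t)\ge t_+$, we have $\|Ax\|_1\le\mu f(x)$. Convexity gives $h(t)\ge\ln2+t/2$, so
\[
 2n\ln2\le2f(x)+\|Ax\|_1\le3\mu f(x),
\]
which is a form of the lower bound on the logistic loss in \citet{MOW21}. Substituting both estimates bounds the error by $\eps f(x)$.
\end{proof}

\end{document}
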